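\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diag}{diag}

\title{A short derivation of the six-vertex monodromy matrix\\ in the F-basis for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Martins and Zuparic for the monodromy matrix of an arbitrary six-vertex model in the $F$-basis. At any site, the off-diagonal blocks of a twisted operator can be read off from a conjugation by a triangular $2\times2$ matrix, once that site is moved to the appropriate end of the chain. Together with the ice rule this gives the operators $D$, $C$ and $B$. The same step, applied to the inverse monodromy matrix, gives $A$. Only unitarity and the Yang-Baxter equation are assumed, and the latter is never expanded into relations among the weights.
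\end{abstract}

\centerline{Keywords: Six-Vertex Model, F-Basis, Drinfel'd Twist}

\section{Introduction}

In the quantum inverse scattering method \cite{KBI} an integrable vertex model is specified by a matrix $R_{ij}=R(\xi_i,\xi_j)$ acting on a product $V_i\otimes V_j$ of two local spaces. It solves the Yang-Baxter equation,
\begin{equation}
R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij},
\label{YB}
\end{equation}
and we take it to be unitary,
\begin{equation}
R_{ij}R_{ji}=1.
\label{uni}
\end{equation}
The product of the $R$-matrices along a row of the lattice is the monodromy matrix. For the six-vertex model it has four operator entries $A,B,C,D$, from which one builds the transfer matrix and its Bethe vectors.

In the spin basis these entries are sums of exponentially many terms. Maillet and Sanchez de Santos \cite{MS} found a basis for the symmetric six-vertex model, the $F$-basis, in which $D$ is diagonal while $B$ and $C$ flip a single spin. It soon became a tool for computing scalar products and form factors \cite{KMT}. Martins and Zuparic \cite{MZ} showed that no parameterization of the weights is needed. They obtained the $F$-basis, and all four entries in it, for any six-vertex solution of Eqs.~(\ref{YB}) and (\ref{uni}).

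Several derivations of such formulas are known. In \cite{MS,ABFR} one first transforms the generators of a global symmetry and then commutes them with $D$. Ovchinnikov \cite{OV} uses the regularity property $R(\xi,\xi)=P$ to write the new basis as Bethe vectors, and then applies the commutation rules. One can also construct the inverse of the $F$-matrix explicitly and evaluate suitably ordered components, see \cite{ABFR,BW} and, for free-fermion weights, \cite{ZH}. Finally, one can solve a recursion in the length of the chain and recover $A$ from the quantum determinant \cite{ABFPR}. The proof for arbitrary weights in \cite{MZ} is recursive as well, but it does without the quantum determinant. It verifies the formulas block by block, with coupled inductions for $A$ and $B$, using eight commutation rules and seven scalar components of Eq.~(\ref{YB}).

The purpose of this paper is to prove the result of \cite{MZ}, in its full generality, without these computations. There are two observations. First, the diagonal blocks of the recursion need not be computed, since the ice rule and the permutation symmetry reduce the problem to the off-diagonal blocks. One of those is immediate when the site stands first in the chain, and the other when it stands last. Second, the $(1,1)$ entry of the \emph{inverse} monodromy matrix becomes diagonal for the same reason as $D$. This entry supplies the denominators in $B$ and takes the place of the quantum determinant for $A$.

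The paper is arranged as follows. Section \textbf{2} fixes the notation and collects the elementary properties of the monodromy matrix. In section \textbf{3} we define the $F$-matrix and prove its factorization property. In section \textbf{4} we state and prove the formulas for the twisted operators, and section \textbf{5} contains some closing comments. No result of the works cited above is assumed.

\section{The six-vertex model with arbitrary weights}

\subsection{The R-matrix}

Let $V_0,V_1,\dots,V_L$ be copies of $\mathbb{C}^2$ with basis states $1$ and $2$. The auxiliary space $V_0$ carries the rapidity $\xi_0=\mu$, and the \emph{sites} $1,\dots,L$ carry the inhomogeneities $\xi_1,\dots,\xi_L$. We write $e_i^{(rs)}$ for the matrix units of $V_i$, and put $p_i=e_i^{(11)}$ and $q_i=e_i^{(22)}$. The \emph{blocks} $[X]_i^{rs}$ of an operator are defined by $X=\sum_{r,s}e_i^{(rs)}\otimes[X]_i^{rs}$.

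For distinct labels in $\{0,1,\dots,L\}$ we assume Eqs.~(\ref{YB}) and (\ref{uni}), with
\begin{equation}
R_{ij}=\begin{pmatrix}
1&0&0&0\\
0&b^+_{ij}&c^+_{ij}&0\\
0&c^-_{ij}&b_{ij}&0\\
0&0&0&a_{ij}
\end{pmatrix}_{ij}.
\label{R}
\end{equation}
In the notation of \cite{MZ} the weights $a_{ij},b_{ij},b^+_{ij},c^\pm_{ij}$ are $a_-,b_-,b_+,c_\pm$ evaluated at $(\xi_i,\xi_j)$. Unitarity gives $a_{ij}a_{ji}=1$. We suppose that $b_{ij}\neq0$ for distinct sites $i,j$. This is implicit in \cite{MZ}, since these weights are denominators in the final formulas.

\subsection{The monodromy matrix}

A \emph{word} $w=w_1\dots w_n$ is a sequence of distinct sites, possibly empty. For a label $k$ not in $w$, which may be $0$ or a site, we define
\begin{equation*}
\cT_{k,w}=R_{kw_n}\cdots R_{kw_1}=
\begin{pmatrix}A_w(\xi_k)&B_w(\xi_k)\\ C_w(\xi_k)&D_w(\xi_k)\end{pmatrix}_k,
\qquad
K_w(\xi_k)=\big[\cT_{k,w}^{-1}\big]_k^{11}.
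\end{equation*}
The \emph{charge} of a basis vector is its number of sites in state $2$. The ice rule says that $R_{ij}$ commutes with $q_i+q_j$. Hence $A$, $D$ and $K$ preserve the charge, $B$ raises it by one and $C$ lowers it by one.

\subsection{Exchange relations}

Repeated use of Eq.~(\ref{YB}) gives the usual intertwining relation,
\begin{equation}
R_{ij}\cT_{i,v}\cT_{j,v}=\cT_{j,v}\cT_{i,v}R_{ij}.
\label{RTT}
\end{equation}
We call a family of operators $X_w$, indexed by the orderings $w$ of a set of sites, \emph{covariant} if
\begin{equation}
R_{ij}\,X_{uijv}=X_{ujiv}\,R_{ij}
\label{cov}
\end{equation}
for every exchange of two adjacent letters $i,j$. A single use of Eq.~(\ref{YB}) shows that $\cT_{k,w}$ is covariant, and therefore so is its inverse. Since $R_{ij}$ does not act on $V_k$, each of $A,B,C,D,K$ is covariant.

\subsection{The first and the last site}

We substitute Eq.~(\ref{R}) into the products $\cT_{k,lv}=\cT_{k,v}R_{kl}$, $\cT^{-1}_{k,lv}=R_{lk}\cT^{-1}_{k,v}$ and $\cT_{k,vl}=R_{kl}\cT_{k,v}$. With all operators evaluated at $\xi_k$, this gives
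\begin{gather}
D_{lv}=\begin{pmatrix}b_{kl}D_v&0\\ *&a_{kl}D_v\end{pmatrix}_l,
\qquad
K_{lv}=\begin{pmatrix}K_v&0\\ *&b_{lk}K_v\end{pmatrix}_l,
\label{endDK}\\[4pt]
[C_{lv}]_l^{12}=c^-_{kl}D_v,
\qquad
[B_{vl}]_l^{21}=c^+_{kl}D_v.
\label{endCB}
\end{gather}
An asterisk always marks a block whose value is not needed.

Order the basis vectors lexicographically, reading the sites in the order given by $w$. Iterating Eq.~(\ref{endDK}), we see that $D_w(\xi_k)$ and $K_w(\xi_k)$ are lower triangular, with respective diagonal parts
\begin{equation}
\bigotimes_{i\in w}\diag(b_{ki},a_{ki})_i
\qquad\text{and}\qquad
\bigotimes_{i\in w}\diag(1,b_{ik})_i .
\label{diagparts}
\end{equation}
In particular, both are invertible when $k$ is a site.

\section{The F-basis}

\subsection{Definition of the F-matrix}

As in \cite{MS,MZ} we set $\cF_\emptyset=1$ and
\begin{equation}
\cF_{lv}=\cF_v\,\cF_{l,v},
\qquad
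\cF_{l,v}=p_l+q_l\cT_{l,v}=\begin{pmatrix}1&0\\ *&D_v(\xi_l)\end{pmatrix}_l .
\label{F}
\end{equation}
Each partial matrix $\cF_{l,v}$ is lower triangular, invertible and charge preserving. The same then holds for $\cF_w$.

\subsection{The factorization property}

Let $\Lambda_{ij}=\diag(1,1,1,a_{ij})_{ij}$. The following calculation is that of \cite[Appendix A]{OV} for the symmetric model, with the weight $a_{ij}$ kept.

\begin{proposition}\label{swap}
For every exchange of adjacent letters, $\cF_{uijv}=\Lambda_{ij}\,\cF_{ujiv}\,R_{ij}$.
\end{proposition}

\noindent\textbf{Proof.} First let $u$ be empty, and write $T_i=\cT_{i,v}$ and $T_j=\cT_{j,v}$. Using unitarity and $p_ip_jR_{ij}=p_ip_j$ we have
\begin{align*}
\cF_{j,v}\cF_{i,jv}&=(p_j+q_jT_j)(p_i+q_iT_iR_{ij})\\
&=p_ip_j+p_iq_jT_j+q_ip_jT_iR_{ij}+q_iq_jT_jT_iR_{ij},\\
\cF_{i,v}\cF_{j,iv}R_{ij}&=(p_i+q_iT_i)(p_jR_{ij}+q_jT_j)\\
&=p_ip_j+p_iq_jT_j+q_ip_jT_iR_{ij}+q_iq_jT_iT_j .
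\end{align*}
By Eq.~(\ref{RTT}), $q_iq_jT_jT_iR_{ij}=q_iq_jR_{ij}T_iT_j=a_{ij}\,q_iq_jT_iT_j$. The first product is therefore $\Lambda_{ij}$ times the second. The claim follows on multiplying from the left by $\cF_v$, which commutes with $\Lambda_{ij}$.

The letters of $u$ can now be prefixed one at a time. Prefixing $k$ to a word $w$ multiplies $\cF_w$ from the right by $\cF_{k,w}=p_k+q_k\cT_{k,w}$. This factor is covariant in $w$, so the identity is preserved. $\square$

\medskip
Choose square roots with $\sqrt{a_{ij}}\sqrt{a_{ji}}=1$, and let $\cN_w$ be the product of $\Lambda_{ij}^{-1/2}$ over all pairs with $i$ before $j$ in $w$. Then $\cN_{uijv}\Lambda_{ij}=\cN_{ujiv}$, so the invertible lower triangular matrix $F_w=\cN_w\cF_w$ obeys $F_{uijv}=F_{ujiv}R_{ij}$. Composing exchanges, we obtain the factorization property of \cite{MZ},
\begin{equation*}
F_{\sigma(1\dots L)}\,R^{\{\sigma\}}_{1\dots L}=F_{1\dots L},\qquad \sigma\in S_L .
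\end{equation*}
Here $R^{\{\sigma\}}_{1\dots L}$ is the product, from right to left, of the matrices $R_{ij}$ along any sequence of adjacent exchanges leading from $1\dots L$ to $\sigma(1\dots L)$. The square roots are not used again.

\section{The twisted operators}

\subsection{Explicit expressions}

As in \cite{MZ}, the \emph{twisted} form of an operator $X_w$ is $\tilde X_w=\cF_wX_w\cF_w^{-1}$.

\begin{theorem}[{Martins and Zuparic \cite[section 4.2]{MZ}}]
For the word $1\dots L$ and the rapidity $\mu=\xi_0$,
\begin{align}
\tilde D&=\bigotimes_{i=1}^L\diag(b_{0i},a_{0i})_i,
\label{D}\\
\tilde C&=\sum_{l=1}^L c^-_{0l}\,e_l^{(12)}
\bigotimes_{i<l}\diag\Big(\frac{b_{0i}}{b_{li}},\,a_{0i}\Big)_i\,
\bigotimes_{i>l}\diag\Big(\frac{b_{0i}}{b_{li}},\,\frac{a_{0i}}{a_{li}}\Big)_i,
\label{C}\\
\tilde B&=\sum_{l=1}^L c^+_{0l}\,e_l^{(21)}
\bigotimes_{i<l}\diag\Big(b_{0i},\,\frac{a_{0i}a_{il}}{b_{il}}\Big)_i\,
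\bigotimes_{i>l}\diag\Big(b_{0i},\,\frac{a_{0i}}{b_{il}}\Big)_i,
\label{B}\\
\tilde A&=\bigotimes_{i=1}^L\diag\Big(1,\frac1{b_{i0}}\Big)_i+\tilde B\,\tilde D^{-1}\tilde C .
\label{A}
\end{align}
The last formula holds whenever its right-hand side is defined, that is, when $b_{0i}b_{i0}\ne0$ for all sites $i$.
\end{theorem}

All four formulas will be read off from one proposition.

\subsection{The off-diagonal blocks}

For a letter $l$ of a word $w$, let $v$ denote $w$ with $l$ deleted, and put
\begin{equation*}
\Theta_l=\bigotimes_{i\text{ before }l\text{ in }w}\diag(1,a_{il})_i .
\end{equation*}

\begin{proposition}\label{corner}
For every covariant family $X$,
\begin{align}
[\tilde X_w]_l^{12}&=\cF_v\,[X_{lv}]_l^{12}\,\cF_v^{-1}\;\tilde D_v(\xi_l)^{-1}\,\Theta_l^{-1},
\label{upper}\\
[\tilde X_w]_l^{21}&=\Theta_l\;\cF_v\,[X_{vl}]_l^{21}\,\cF_v^{-1}\;\tilde K_v(\xi_l)^{-1}.
\label{lower}
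\end{align}
\end{proposition}

\noindent\textbf{Proof.} By Proposition \ref{swap} and Eq.~(\ref{cov}), an exchange of adjacent letters $i,j$ only conjugates the twisted operator by $\Lambda_{ij}$. Moving $l$ to the front of $w$ therefore gives
\begin{equation*}
\tilde X_w=\Lambda\,\tilde X_{lv}\,\Lambda^{-1},
\qquad
\Lambda=\prod_{i\text{ before }l}\Lambda_{il}=p_l+q_l\Theta_l .
\end{equation*}
This accounts for the factors $\Theta_l^{\pm1}$, and it remains to treat $w=lv$.

Put $U=\cT_{l,v}$. Moving $l$ from the front to the back with Eq.~(\ref{cov}) gives $UX_{lv}=X_{vl}U$. Consider the two triangular matrices
\begin{equation*}
G=p_l+q_lU=\begin{pmatrix}1&0\\ *&D_v(\xi_l)\end{pmatrix}_l,
\qquad
H=p_lU^{-1}+q_l=\begin{pmatrix}K_v(\xi_l)&*\\ 0&1\end{pmatrix}_l .
\end{equation*}
Since $\cF_{lv}=\cF_vG$ and $G=HU$, we have $\tilde X_{lv}=\cF_vY\cF_v^{-1}$ with
\begin{equation*}
Y=GX_{lv}G^{-1}=HX_{vl}H^{-1}.
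\end{equation*}
The $(1,2)$ block of $YG=GX_{lv}$ and the $(2,1)$ block of $YH=HX_{vl}$ are
\begin{equation*}
[Y]_l^{12}\,D_v(\xi_l)=[X_{lv}]_l^{12},
\qquad
[Y]_l^{21}\,K_v(\xi_l)=[X_{vl}]_l^{21}.
\end{equation*}
Conjugation by $\cF_v$ finishes the proof. $\square$

\medskip
The ice rule explains why these blocks suffice. Consider a matrix element $\langle r|X|s\rangle$ between basis vectors $r\neq s$. If the charge of $r$ is at most that of $s$, then $(r_l,s_l)=(1,2)$ at some site $l$, so the element belongs to the block $[X]_l^{12}$. If the charge of $r$ is larger, the element belongs in the same way to some block $[X]_l^{21}$.

\subsection{The operators $\tilde D$ and $\tilde K$}

By Eqs.~(\ref{endDK}) and (\ref{upper}), the $(1,2)$ blocks of $\tilde D_w(\xi_k)$ and $\tilde K_w(\xi_k)$ vanish at every site. Both operators preserve the charge, so both are diagonal. Conjugating one lower triangular matrix by another does not change its diagonal part. Hence Eq.~(\ref{diagparts}) gives
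\begin{equation}
\tilde D_w(\xi_k)=\bigotimes_{i\in w}\diag(b_{ki},a_{ki})_i,
\qquad
\tilde K_w(\xi_k)=\bigotimes_{i\in w}\diag(1,b_{ik})_i,
\label{DK}
\end{equation}
for every word $w$ and every label $k$ not in $w$. This includes Eq.~(\ref{D}).

\subsection{The operators $\tilde C$ and $\tilde B$}

Now let $w=1\dots L$. Inserting Eq.~(\ref{endCB}) into Proposition \ref{corner} we find
\begin{equation}
[\tilde C]_l^{12}=c^-_{0l}\,\tilde D_v(\mu)\,\tilde D_v(\xi_l)^{-1}\,\Theta_l^{-1},
\qquad
[\tilde B]_l^{21}=c^+_{0l}\,\Theta_l\,\tilde D_v(\mu)\,\tilde K_v(\xi_l)^{-1}.
\label{CB}
\end{equation}
By Eq.~(\ref{DK}) these blocks are diagonal matrices. As $\tilde C$ lowers the charge, each of its non-zero elements $\langle r|\tilde C|s\rangle$ belongs to some block $[\tilde C]_l^{12}$. That block is diagonal, so $r$ and $s$ differ at $l$ alone, and $l$ is unique. The same argument applies to $\tilde B$, which raises the charge. Thus
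\begin{equation*}
\tilde C=\sum_{l=1}^L e_l^{(12)}\otimes[\tilde C]_l^{12},
\qquad
\tilde B=\sum_{l=1}^L e_l^{(21)}\otimes[\tilde B]_l^{21}.
\end{equation*}
With Eqs.~(\ref{DK}), (\ref{CB}) and $a_{li}a_{il}=1$, these are Eqs.~(\ref{C}) and (\ref{B}).

\subsection{The operator $\tilde A$}

Let $M=[\cT_{0,w}^{-1}]_0^{21}$. The first column of $\cT_{0,w}\cT_{0,w}^{-1}=1$ reads $AK+BM=1$ and $CK+DM=0$. When all $b_{0i}\ne0$ the operator $D$ is invertible, and eliminating $M$ gives
\begin{equation*}
A=K^{-1}+BD^{-1}C .
\end{equation*}
Conjugating by $\cF_w$ and using Eq.~(\ref{DK}) we obtain Eq.~(\ref{A}). This completes the proof of the theorem. $\square$

\medskip
\noindent\textbf{Remark.} Several of the ingredients are not new. The permutation symmetry of the twisted operators, the use of triangularity, and the pair of partial $F$-matrices with $G=HU$ go back to \cite{MS}; see also \cite[Identity 3]{MW}. The block $[\tilde C]_1^{12}$ at the first site is one of the entries of the recursions in \cite{ABFPR,MZ}, which are the closest earlier arguments. The identity $K^{-1}=A-BD^{-1}C$ is the Schur complement formula, familiar from the Gauss decomposition of $L$-operators \cite{DF}. What we have not found in earlier work is the reduction of the whole computation to the two blocks of Proposition \ref{corner}, with $K$ treated on the same footing as $D$.

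\section{Discussion}

We have derived the factorizing $F$-matrix and the four twisted monodromy operators of an arbitrary six-vertex model under the hypotheses of \cite{MZ}. The Yang-Baxter equation entered only through the matrix identities (\ref{RTT}) and (\ref{cov}), and the only scalar relation among the weights that we used was $a_{ij}a_{ji}=1$. The proof needs no global symmetry generators, regularity, quantum determinant or explicit inverse of the $F$-matrix. The formulas also need not be guessed in advance, as they must be for an inductive verification. Eq.~(\ref{CB}) explains their shape: apart from $\Theta_l$, the dressing of a spin flip at $l$ is a ratio of two diagonal monodromy entries of the chain with $l$ removed.

The expressions for domain wall partition functions and scalar products in \cite{MZ} are applications of the theorem, and we have not revisited them. For three-state models with arbitrary weights, formulas for some twisted entries were conjectured in \cite{MPZ}. It would be interesting to know how far an analogue of Proposition \ref{corner} goes in that setting.

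\end{document}
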